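\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\oO}{O}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\Fr}{\mathrm{Fr}_q}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
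\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cf}{\textit{cf.\ }}

\begin{document}

\title{Mod $\ell$ Schr\"odinger models and the Howe correspondence
for $(\mathrm{Sp}_{2n},\mathrm{O}_2^-)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imai and Tsushima on the
mod $\ell$ Howe correspondence for $(\mathrm{Sp}_{2n},\mathrm{O}_2^-)$
over a finite field of any characteristic.
We describe the cohomology by an explicit basis and read off its
structure from one character of the Siegel unipotent radical.
No blocks, Brauer characters or classifications of small
representations are needed.
\end{abstract}

\section{Introduction}
Fix a finite field $\bF_q$ of characteristic $p$ and a prime $\ell \neq p$.
The Howe correspondence over $\bF_q$ arises by restricting a Weil
representation (\cf \cite{Ger}) to a dual pair.
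For the pair $(\Sp_{2n},\oO_2^-)$, Imai and Tsushima realized it in
\'etale cohomology in \cite{ITGeom}, in a way that allows $p=2$.
In \cite{ITMod} they passed to coefficients in $k=\ol{\bF}_{\ell}$ and
determined the structure of the resulting representations.
The purpose of this paper is to give a simpler proof of that result.

Let $n \geq 2$, and let $G=\Sp_{2n}(\bF_q)$ be the group of the form
$\langle (x,y),(x',y') \rangle = x \cdot y' - y \cdot x'$, where
$x \cdot y=\sum_{i=1}^n x_iy_i$.
For $v=(x,y)$, the polynomial
\[
 h(v)=\sum_{i=1}^n (x_i^q y_i - x_i y_i^q)
\]
is $G$-invariant and homogeneous of degree $q+1$.
It defines two smooth affine varieties over $\bF_q$,
\[
 \wt{Y}=\{h=1\} \subset \bA^{2n}, \qquad
 Y=\{h \neq 0\} \subset \bP^{2n-1},
\]
called $\wt{Y}'_{2n}$ and $Y'_{2n}$ in \cite{ITMod}.
Scalar multiplication makes $\wt{Y} \to Y$ a torsor under
$\mu=\{\zeta \in \bF_{q^2} \mid \zeta^{q+1}=1\}$, so each
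$\xi \in \Hom(\mu,k^{\times})$ gives a rank one sheaf $\sK_{\xi}$ on $Y$.

Choose a non-trivial character $\psi \colon \bF_q \to k^{\times}$.
When $p$ and $\ell$ are odd, write $\nu$ for the character of $\mu$
of order two and
$\mathfrak{g}=\sum_{s \in \bF_q^{\times}} \bigl(\frac{s}{\bF_q}\bigr)\psi(s)$
for the quadratic Gauss sum. Put
\[
 \gamma_1=1, \qquad \gamma_{\nu}=-q\,\mathfrak{g}^{-1}.
\]
If $\xi^2=1$, the geometric Frobenius $\Fr$ acts on the geometric
cohomology $\Hc^{2n-1}(Y,\sK_{\xi})$.
As in \cite[\S 5.2]{ITMod}, a superscript $\kappa \in \{\pm\}$ denotes
its eigenspace for the eigenvalue $\kappa q^{n-1}\gamma_{\xi}$.
The statement to be proved is \cite[Theorem 6.1]{ITMod}:

\begin{thmn}[Theorem \ref{thm:main}]
Let $\ell \neq 2$, and consider the representations of $G$
\begin{align*}
 &\Hc^{2n-1}(Y,\sK_{\xi})
 && \textrm{for $\xi^2 \neq 1$, with $\xi$ taken up to inversion,} \\
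 &\Hc^{2n-1}(Y,\sK_{\xi})^{\kappa}
 && \textrm{for $\xi^2=1$ and $\kappa \in \{\pm\}$.}
\end{align*}
If $\ell \mid q+1$, the one indexed by $(\xi,\kappa)=(1,+)$ is a
non-split extension with irreducible subrepresentation and trivial
one-dimensional quotient.
In every other case the representation is irreducible.
No two members of the list share an irreducible constituent.
\end{thmn}

The only earlier proof known to us is the one in \cite{ITMod}.
It first controls the torsion in integral cohomology, by lifting
hypersurfaces to $\mathbb{C}$ and using their topology.
It then studies Brauer characters case by case, by means of Lusztig
series, $\ell$-blocks, a fixed point count, and the results on small
modular representations in \cite{HM}, \cite{GMST} and \cite{GT}.
Our proof uses none of these, and quotes no result from \cite{ITMod} or
\cite{ITGeom}.
It works with coefficients in $k$ throughout and is the same for all $p$.
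Its only non-elementary inputs are the standard facts on \'etale
cohomology listed in \S \ref{sec:pre}.

In \S \ref{sec:coh}, we give a basis, indexed by $\bF_{q^2}^n$, of the
cohomology $W$ of the Artin--Schreier sheaf attached to $h$.
The group $\oO_2^-(\bF_q)$ permutes this basis.
One change of variables identifies the representations in the theorem
with eigenspaces in $W$, whether or not $\ell$ divides $q+1$.
In \S \ref{sec:Sp}, we define an exact functor $J$ from representations
of $G$ to representations of $\oO_2^-(\bF_q)$, and show that it kills no
non-zero subrepresentation or quotient of $W$.
In \S \ref{sec:Howe}, we see that $J$ inverts the correspondence, and the
theorem follows.

Several ingredients come from earlier work.
The space $W$, the Heisenberg translations acting on it, and the use of
Frobenius as a reflection in $\oO_2^-(\bF_q)$ are taken from \cite{ITGeom}.
Our basis is the classical Schr\"odinger model
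(\cf \cite{Ger}, and \cite{Tri} for modular coefficients and odd $p$),
and its construction is close to the computation in \cite[\S 3.1]{ITGeom}.
The change of variables is Weil's method of counting points by Gauss sums
\cite{Wei}, read cohomologically in the manner of \cite[Sommes trig.]{Del}.
A different comparison, for $q+1$ invertible in the coefficients, is in
\cite[\S 4.2]{ITGeom}.
The functor $J$ comes from the theory of rank of Howe \cite{How} and
Li \cite{Li}, which Gurevich and Howe \cite{GH} developed over finite
fields for odd $q$ and complex coefficients.
Characters of unipotent radicals are also a basic tool in \cite{GMST} and
\cite{GT}.
What we add is Propositions \ref{prop:comp} and \ref{prop:key}, which
let this method work for every $q$ and when $\ell \mid q+1$.

\subsection*{Notation}
We put $E=\bF_{q^2}$, and write $\ol{a}=a^q$ and $\Tr(a)=a+\ol{a}$ for
$a \in E$. The bar is applied to vectors coordinatewise.
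Let $D$ be the group of $\bF_q$-linear automorphisms of $E$ generated by
$\mu$ and $\iota \colon a \mapsto \ol{a}$.
Thus $D=\mu \rtimes \langle \iota \rangle$ is dihedral of order $2(q+1)$.
It is the orthogonal group $\oO_2^-(\bF_q)$ of the norm form.
It acts on $E^n$ coordinatewise, commuting with $\GL_n(\bF_q)$.

Representations are finite-dimensional over $k$.
If a group $C$ acts on a vector space or a sheaf $M$ and $\chi$ is a
character of $C$, then $M[\chi]$ is the part of $M$ on which each
$c \in C$ acts as the scalar $\chi(c)$. It need not be a direct summand.
Cohomology is always taken after base change to $\ol{\bF}_q$, and an
automorphism $g$ acts on it by $(g^*)^{-1}$.

\section{Preliminaries}\label{sec:pre}
\subsection{Facts on \'etale cohomology}
All our sheaves are defined over a finite subfield of $k$.
Besides proper base change, the K\"unneth formula and the long exact
sequence of an open subset, we use the following facts about a lisse
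$k$-sheaf $\sF$.
\begin{itemize}
\item On a smooth affine variety $Z$ of pure dimension $d$, we have
$\Hc^i(Z,\sF)=0$ for $i<d$
(Artin vanishing and Poincar\'e duality, \cite[Arcata]{Del}).
\item On $\Gm$, we have
$\sum_i (-1)^i \dim \Hc^i(\Gm,\sF)=-\Sw_0(\sF)-\Sw_{\infty}(\sF)$
(the Grothendieck--Ogg--Shafarevich formula, \cite{Ray}).
\item On $\Gm$ over $\bF_q$, the alternating sum of the traces of $\Fr$ on
$\Hc^i(\Gm,\sF)$ is the sum of its traces on the stalks at the
rational points (the trace formula, \cite[Rapport]{Del}).
\end{itemize}

For a $\mu$-torsor $f \colon Z' \to Z$ and $\xi \in \Hom(\mu,k^{\times})$,
we put $\sK_{\xi}=(f_*k)[\xi]$.
The opposite convention exchanges $\xi$ and $\xi^{-1}$, which does not
affect the theorem.

\begin{lem}\label{lem:tors}
Suppose that $Z$ is smooth and affine of pure dimension $d$.
For a lisse sheaf $\sF$ on $Z$, the inclusion $\sK_{\xi} \subset f_*k$ induces
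\[
 \Hc^d(Z,\sF \otimes \sK_{\xi}) \simeq \Hc^d(Z',f^*\sF)[\xi].
\]
\end{lem}
\begin{proof}
Since $\Hc^{d-1}(Z,-)$ vanishes on lisse sheaves, $\Hc^d(Z,-)$ is left exact
on them. Apply it to the exact sequence
\[
 0 \to \sF \otimes \sK_{\xi} \to f_*f^*\sF
 \xrightarrow{\ \zeta-\xi(\zeta)\ } f_*f^*\sF,
\]
where $\zeta$ generates $\mu$.
\end{proof}

In our applications, $f$ and $\sF$ are defined over $\bF_q$ and Frobenius
acts on $\mu$ by inversion.
Hence, if $\xi^2=1$, the subsheaf $\sK_{\xi}$ is defined over $\bF_q$ and
the isomorphism commutes with $\Fr$.

\subsection{Artin--Schreier sheaves and Gauss sums}
For a regular function $\phi$ on a variety $Z$, let $\pi$ be the covering
$z-z^q=\phi$ of $Z$, on which $\bF_q$ acts by translating $z$.
Put $\sL(\phi)=(\pi_*k)[\psi]$, a direct summand of $\pi_*k$.
When $\phi$ is defined over $\bF_q$, its Frobenius trace at a rational
point $x$ is $\psi(\phi(x))$.
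An automorphism of $Z$ preserving $\phi$ is lifted to the covering by
fixing $z$. There are canonical isomorphisms
\[
 \sL(0) \simeq k, \qquad
 \sL(\phi+\phi') \simeq \sL(\phi) \otimes \sL(\phi'), \qquad
 \sL(\phi^q) \simeq \sL(\phi),
\]
compatible with such lifts (\cf \cite[Sommes trig., \S 1]{Del}).
For a non-zero linear form $\lambda$ on $\bA^m$, we have
\begin{equation}\label{eq:lin}
 \Hc^i(\bA^m,\sL(\lambda))=0 \quad \textrm{for all $i$},
\end{equation}
because the covering is again an affine space, and $\bF_q$ acts trivially
on its cohomology.

Let $\mu$ act on $\Gamma=\Hc^1(\Gm,\sL(-t^{q+1}))$ by multiplication on
the coordinate $t$.

\begin{lem}\label{lem:Gauss}
For every $\xi \in \Hom(\mu,k^{\times})$, the space $\Gamma[\xi]$ is a line.
If $\xi^2=1$, then $\Fr$ acts on it by $\gamma_{\xi}$.
\end{lem}
\begin{proof}
Lemma \ref{lem:tors} for the torsor $t \mapsto s=t^{q+1}$ gives
$\Gamma[\xi] \simeq \Hc^1(\Gm,\sL(-s) \otimes \sK_{\xi})$.
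This sheaf has rank one, is tame at $0$, and has Swan conductor $1$ at
$\infty$. So its $\Hc^0$ and $\Hc^2$ vanish and its $\Hc^1$ is a line.
By the trace formula, $\Fr$ acts by
$-\sum_{s \in \bF_q^{\times}}\psi(-s)=1$ if $\xi=1$.
The sheaf $\sK_{\nu}$ comes from the double covering given by
$\sqrt{s}=t^{(q+1)/2}$, so for $\xi=\nu$ the scalar is
\[
 -\sum_{s \in \bF_q^{\times}} \Bigl(\frac{s}{\bF_q}\Bigr)\psi(-s)
 =-\Bigl(\frac{-1}{\bF_q}\Bigr)\mathfrak{g}.
\]
This is $\gamma_{\nu}$, since $\mathfrak{g}^2=\bigl(\frac{-1}{\bF_q}\bigr)q$.
\end{proof}

\section{Cohomology as Schr\"odinger model}\label{sec:coh}
\subsection{Explicit basis}
Let $X \subset \bA^{2n+1}$ be the variety $z-z^q=h(v)$, and put
\[
 W=\Hc^{2n}(X,k(n))[\psi]=\Hc^{2n}(\bA^{2n},\sL(h))(n).
\]
The group $G \times \mu$ acts on $X$ through $v$, and hence on $W$.
For $\beta \in E$ and $u \in \bF_q^{2n}$, we have
$h(v+\beta u)=h(v)+\lambda-\lambda^q$ with
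$\lambda=\ol{\beta}\langle u,v \rangle$. So
\[
 T_{\beta,u} \colon (v,z) \mapsto
 (v+\beta u,\ z+\ol{\beta}\langle u,v \rangle)
\]
is an automorphism of $X$ commuting with $\bF_q$.
Composing these maps, we find the relations
\begin{equation}\label{eq:Heis}
 gT_{\beta,u}g^{-1}=T_{\beta,gu}, \qquad
 T_{\beta,u}T_{\beta,u'}
 =\psi(\beta\ol{\beta}\langle u,u' \rangle)\,T_{\beta,u+u'}
\end{equation}
on $W$, for $g \in G$.

Let $u_i \in \bF_q^{2n}$ be the vector with $y_i=1$ and all other
coordinates zero.
For $A \in \GL_n(\bF_q)$ and a symmetric $n \times n$ matrix $B$ over
$\bF_q$, define elements of $G$ by
\[
 \mm(A)(x,y)=(Ax,{}^t\!A^{-1}y), \qquad \nn(B)(x,y)=(x,y-Bx).
\]

\begin{prop}\label{prop:basis}
We have $\Hc^i(\bA^{2n},\sL(h))=0$ for $i \neq 2n$.
The space $W$ has a basis $(e_a)_{a \in E^n}$ such that
$\zeta e_a=e_{\zeta a}$ for $\zeta \in \mu$, $\Fr\, e_a=e_{\ol{a}}$, and
\begin{equation}\label{eq:model}
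\begin{gathered}
 \mm(A)e_a=e_{Aa}, \qquad
 \nn(B)e_a=\psi(\ol{a} \cdot Ba)\,e_a, \\
 T_{\beta,u_i}e_a=\psi(-\Tr(\ol{\beta}a_i))\,e_a .
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
Project $\bA^{2n}$ to the coordinate $x$.
On the fibre over $a \in \ol{\bF}_q^{\,n}$, the sheaf $\sL(h)$ is isomorphic
to $\sL\bigl(\sum_i (a_i^q-a_i^{1/q})y_i\bigr)$.
By \eqref{eq:lin}, it has no cohomology unless $a \in E^n$.
By proper base change, restriction to the closed subset
$E^n \times \bA^n$ is therefore an isomorphism on $\Hc^*(-,\sL(h))$.

Over $x=a \in E^n$, the equation of $X$ reads
$z-z^q=\ol{a} \cdot y-(\ol{a} \cdot y)^q$.
So the part of $X$ above $E^n \times \bA^n$ is the disjoint union of the
affine spaces
\[
 X_{a,c}=\{x=a,\ z=\ol{a} \cdot y+c\} \simeq \bA^n
 \qquad (a \in E^n,\ c \in \bF_q).
\]
This gives the vanishing.
Let $[X_{a,c}] \in \Hc^{2n}(X_{a,c},k(n))$ be the class of trace $1$.
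Then the vectors
$e_a=\sum_{c \in \bF_q}\psi(c)^{-1}[X_{a,c}]$ form a basis of $W$.

Substitution shows that $\zeta$, Frobenius, $\mm(A)$, $\nn(B)$ and
$T_{\beta,u_i}$ carry $X_{a,c}$ to
\[
 X_{\zeta a,c}, \quad X_{\ol{a},c}, \quad X_{Aa,c}, \quad
 X_{a,\,c+\ol{a} \cdot Ba}, \quad X_{a,\,c-\Tr(\ol{\beta}a_i)}
\]
respectively.
The trace map is compatible with isomorphisms and with the Galois action,
so the classes $[X_{a,c}]$ are permuted in the same way.
The formulas follow.
\end{proof}

Let $D$ act on $W$ by $de_a=e_{da}$.
This extends the action of $\mu$, and $\iota$ acts as $\Fr$.
Since $G$ acts on $X$ over $\bF_q$, the actions of $D$ and $G$ commute.

\subsection{Comparison}

\begin{prop}\label{prop:comp}
For every $\xi \in \Hom(\mu,k^{\times})$, there is an isomorphism
\[
 \Hc^{2n-1}(Y,\sK_{\xi}) \simeq W[\xi]
\]
of representations of $G$.
If $\xi^2=1$, it carries $\Fr$ to $q^{n-1}\gamma_{\xi}\,\iota$.
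\end{prop}
\begin{proof}
Consider $\sF=\sL(s(h(v)-1))$ on $\bA^{2n} \times \bA^1$, with
coordinates $(v,s)$. We claim that
\begin{align*}
 \Hc^{2n-1}(\wt{Y},k)(-1)
 &\simeq \Hc^{2n+1}(\bA^{2n} \times \bA^1,\sF) \\
 &\simeq \Hc^{2n+1}(\bA^{2n} \times \Gm,\sF)
 \simeq (W(-n) \otimes \Gamma)^{\mu},
\end{align*}
where the invariants are taken for the diagonal action.

For the first isomorphism, project to $v$.
By \eqref{eq:lin} and proper base change, we may restrict to
$\wt{Y} \times \bA^1$, where $\sF=k$.
For the second, note that $\sF=k$ on $\{s=0\}=\bA^{2n}$, whose
cohomology lies in degree $4n>2n+1$.
For the third, use the map
\[
 \bA^{2n} \times \Gm \to \bA^{2n} \times \Gm;\quad
 (w,t) \mapsto (v,s)=(t^{-1}w,\ t^{q+1}).
\]
It is a torsor for the diagonal action of $\mu$, and it pulls $\sF$ back to
$\sL(h(w)) \boxtimes \sL(-t^{q+1})$.
So the third isomorphism follows from Lemma \ref{lem:tors} for the trivial
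character, the K\"unneth formula and the vanishing in
Proposition \ref{prop:basis}.

All three isomorphisms commute with $\Fr$, and with $G \times \mu$
acting on $v$ and $w$ and fixing $s$ and $t$.
On the last term, this group acts through the factor $W$ alone.
Take $\xi$-eigenspaces and apply Lemma \ref{lem:tors} to $\wt{Y} \to Y$.
We obtain
\[
 \Hc^{2n-1}(Y,\sK_{\xi})
 \simeq (W[\xi] \otimes \Gamma)^{\mu}(1-n)
 = W[\xi] \otimes \Gamma[\xi^{-1}](1-n),
\]
and Lemma \ref{lem:Gauss} finishes the proof.
\end{proof}

\section{Representations of $\Sp_{2n}(\bF_q)$}\label{sec:Sp}
\subsection{Character of rank two}
The elements $\nn(B)$ form an abelian $p$-group $N$.
For $a \in E^n$, let $\psi_a$ be its character
$\nn(B) \mapsto \psi(\ol{a} \cdot Ba)$.
Fix $\alpha \in E \setminus \bF_q$ and put
\[
 b=(1,\alpha,0,\ldots,0) \in E^n .
\]
Since $(1,\alpha)$ is a basis of $E$ over $\bF_q$, the stabilizer of $b$ in
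$D$ is trivial, and the $\GL_n(\bF_q)$-orbit of $b$ consists of all vectors
whose coordinates span $E$ over $\bF_q$.

\begin{lem}\label{lem:orbit}
We have $\psi_a=\psi_b$ if and only if $a \in Db$.
In particular, $\psi_b \neq 1$.
\end{lem}
\begin{proof}
We have
$\ol{a} \cdot Ba=\sum_i B_{ii}\,a_i\ol{a}_i+\sum_{i<j}B_{ij}\Tr(\ol{a}_ia_j)$.
So knowing $\psi_a$ is equivalent to knowing all the $a_i\ol{a}_i$ and
$\Tr(\ol{a}_ia_j)$, and these are $D$-invariant.
Suppose that $\psi_a=\psi_b$. Then $a_i=0$ for $i \geq 3$ and $a_1 \in \mu$,
so we may assume $a_1=1$.
Now $a_2$ has the same norm and trace as $\alpha$.
Hence $a=b$ or $a=\ol{b}$.
\end{proof}

For a representation $S$ of $G$, put
\[
 J(S)=S[\psi_b].
\]
The functor $J$ is exact because $\ell \nmid \lvert N \rvert$, and it
kills the trivial representation.

For $d \in D$, let $A_d$ be the unique element of the upper left block
$\GL_2(\bF_q) \subset \GL_n(\bF_q)$ with $A_db=d^{-1}b$.
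The map $d \mapsto A_d$ is a homomorphism.
Since $\mm(A)^{-1}\nn(B)\mm(A)=\nn({}^t\!ABA)$, we have
$\mm(A)S[\psi_a]=S[\psi_{Aa}]$.
So $d \mapsto \mm(A_d)$ makes $J(S)$ a representation of $D$, functorially
in $S$. We always give $J(S)$ this action.

\begin{lem}\label{lem:J}
Let $\chi$ be a character of a subgroup $C \subset D$. Then
$J(W[\chi]) \simeq \Ind_C^D \chi^{-1}$.
\end{lem}
\begin{proof}
By \eqref{eq:model} and Lemma \ref{lem:orbit}, the elements of $J(W)$ are
the sums $\sum_{d \in D}\varphi(d)e_{db}$ for functions
$\varphi \colon D \to k$.
Such a sum lies in $W[\chi]$ exactly when
$\varphi(cd)=\chi(c)^{-1}\varphi(d)$ for all $c \in C$ and $d \in D$.
Since $\mm(A_{d'})e_{db}=e_{dd'^{-1}b}$, the action on $J(W)$ is right
translation of $\varphi$.
\end{proof}

\subsection{Subrepresentations and quotients}

\begin{prop}\label{prop:key}
If $S$ is a non-zero subrepresentation or a non-zero quotient of the
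$G$-representation $W$, then $J(S) \neq 0$.
\end{prop}
\begin{proof}
Let $S$ be a subrepresentation.
Let $\Sigma \neq \emptyset$ be the set of $a \in E^n$ such that $e_a$ has
a non-zero coefficient in some element of $S$. We first show:
\begin{itemize}
\item[$(*)$] Let $a \in \Sigma$, let $1 \leq i \leq n$, and let
$L \subset E$ be a one-dimensional $\bF_q$-subspace.
Then some $a' \in \Sigma$ satisfies $a'_i \notin L$ and $a'_j=a_j$ for all
$j \neq i$.
\end{itemize}

Let $V_i \subset \bF_q^{2n}$ be the $(x_i,y_i)$-plane, and let
$G_i=\SL(V_i) \subset G$ act trivially on the other coordinates.
By \eqref{eq:model}, $W$ is the direct sum of the joint eigenspaces of the
operators $T_{\beta,u_j}$ with $\beta \in E$ and $j \neq i$.
One of these eigenspaces is the span of the $e_{a'}$ with $a'_j=a_j$ for
all $j \neq i$. Let $S'$ be the projection of $S$ to it.
Then $S' \neq 0$ because $a \in \Sigma$, and $S'$ is $G_i$-stable because
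$G_i$ commutes with these operators by \eqref{eq:Heis}.

Choose $\beta \in E^{\times}$ with $\Tr(\ol{\beta}L)=0$.
If $(*)$ fails, then $T_{\beta,u_i}$ fixes $S'$ pointwise by
\eqref{eq:model}.
As $G_i$ is transitive on $V_i \setminus \{0\}$, the first relation in
\eqref{eq:Heis} shows that $T_{\beta,u}$ fixes $S'$ pointwise for every
$u \in V_i$.
The second relation then gives
$\psi(\beta\ol{\beta}\langle u,u' \rangle)=1$ for all $u,u' \in V_i$.
This contradicts $\psi \neq 1$, and $(*)$ is proved.

Applying $(*)$ with $i=2$, we find $a \in \Sigma$ with $a_2 \neq 0$.
Applying it again with $i=1$ and $L=\bF_qa_2$, we find an element of
$\Sigma$ whose coordinates span $E$.
Since $\Sigma$ is $\GL_n(\bF_q)$-stable, $b \in \Sigma$.
Take an element of $S$ in which $e_b$ occurs.
Its $\psi_b$-component is a non-zero element of $J(S)$.

This argument used only \eqref{eq:Heis} and \eqref{eq:model}.
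These hold for the contragredient $W^{\vee}$ and the dual basis, with
$\psi^{-1}$ in place of $\psi$.
If $S$ is a non-zero quotient of $W$, we apply the argument to
$S^{\vee} \subset W^{\vee}$ and obtain
$J(S)^{\vee}=S^{\vee}[\psi_b^{-1}] \neq 0$.
\end{proof}

\section{Mod $\ell$ Howe correspondence}\label{sec:Howe}
From now on $\ell \neq 2$.

\subsection{Formulation}
The irreducible representations of the dihedral group $D$ are the
representations $\tau=\Ind_C^D\chi$ for the following pairs $(C,\chi)$.
\begin{itemize}
\item $C=\mu$ and $\chi=\xi$, where $\xi^2 \neq 1$ and $\xi$ is taken up to
inversion. We put $\Theta_{\ell}(\tau)=\Hc^{2n-1}(Y,\sK_{\xi})$.
\item $C=D$ and $\chi=(\xi,\kappa)$, where $\xi^2=1$. This means that
$\chi|_{\mu}=\xi$ and $\chi(\iota)=\kappa$.
We put $\Theta_{\ell}(\tau)=\Hc^{2n-1}(Y,\sK_{\xi})^{\kappa}$.
\end{itemize}
These $\tau$ are pairwise non-isomorphic, and each satisfies
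$\Ind_C^D\chi^{-1} \simeq \tau$.
The map $\Theta_{\ell}$ is the mod $\ell$ Howe correspondence of
\cite[\S 6.2]{ITMod}.
In both cases, Proposition \ref{prop:comp} and Lemma \ref{lem:J} give
\begin{equation}\label{eq:Theta}
 \Theta_{\ell}(\tau) \simeq W[\chi], \qquad J(W[\chi]) \simeq \tau .
\end{equation}
We call $\tau$ \emph{exceptional} if $\ell \mid q+1$ and $\chi=(1,+)$.

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $\tau$ be an irreducible representation of $\oO_2^-(\bF_q)$ over $k$.
\begin{enumerate}
\item\label{en:irr}
If $\tau$ is not exceptional, then $\Theta_{\ell}(\tau)$ is irreducible.
\item\label{en:ext}
If $\tau$ is exceptional, there is a non-split exact sequence
\[
 0 \to \theta \to \Theta_{\ell}(\tau) \to \mathbf{1} \to 0
\]
with $\theta$ irreducible.
\item\label{en:dist}
If $\tau'$ is irreducible and $\tau' \not\simeq \tau$, then no irreducible
constituent of $\Theta_{\ell}(\tau)$ occurs in $\Theta_{\ell}(\tau')$.
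\end{enumerate}
\end{thm}
\begin{proof}
Put
\[
 \varepsilon=\sum_{c \in C}\chi(c)^{-1}c, \qquad
 \theta(\tau)=\varepsilon W \subset W[\chi].
\]
As the image of a $G$-endomorphism, $\theta(\tau)$ is both a
subrepresentation and a quotient of $W$.

We compare $\theta(\tau)$ with $W[\chi]$.
Let $w=\sum_a w_ae_a \in W[\chi]$, and let $C_a$ be the stabilizer of $a$
in $C$. Since $w_{ca}=\chi(c)^{-1}w_a$, we have
\[
 \varepsilon(w_ae_a)=\lvert C_a \rvert \sum_{a' \in Ca}w_{a'}e_{a'} .
\]
If $a \neq 0$, then $C_a \cap \mu=\{1\}$, so $\lvert C_a \rvert \leq 2$ is
invertible in $k$. Hence $w-w_0e_0 \in \theta(\tau)$.
Moreover $w_0=0$ unless $\chi=(1,+)$, and in that case
$\varepsilon e_0=2(q+1)e_0$. Therefore, as vector spaces,
\begin{equation}\label{eq:codim}
 W[\chi]=
 \begin{cases}
 \theta(\tau) & \textrm{if $\tau$ is not exceptional,} \\
 \theta(\tau) \oplus ke_0 & \textrm{if $\tau$ is exceptional.}
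 \end{cases}
\end{equation}
The group $N$ fixes $e_0$, and its conjugates generate $G$ because they
contain all symplectic transvections.
So $G$ acts trivially on $W[\chi]/\theta(\tau)$.
By \eqref{eq:Theta}, it follows that $J(\theta(\tau)) \simeq \tau$.

Suppose that $0 \neq S \subsetneq \theta(\tau)$ is a subrepresentation.
Then $S$ is a subrepresentation of $W$ and $\theta(\tau)/S$ is a quotient
of $W$. By Proposition \ref{prop:key}, both outer terms of the exact sequence
\[
 0 \to J(S) \to \tau \to J(\theta(\tau)/S) \to 0
\]
are non-zero. This contradicts the irreducibility of $\tau$.
So $\theta(\tau)$ is irreducible.

By \eqref{eq:codim}, this proves the claim \ref{en:irr} and gives the
sequence in the claim \ref{en:ext}.
A splitting would embed $\mathbf{1}$ in $W$, which
Proposition \ref{prop:key} forbids since $J(\mathbf{1})=0$.

Finally, $J(\theta(\tau)) \simeq \tau$ shows that the $\theta(\tau)$ are
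non-trivial and pairwise non-isomorphic.
The only other constituent is $\mathbf{1}$, and it occurs for at most one
$\tau$. This proves the claim \ref{en:dist}.
\end{proof}

\begin{rem}
The assumption $\ell \neq 2$ is not used before \S \ref{sec:Howe}, and the
stabilizers $C_a$ with $a \neq 0$ are trivial when $C=\mu$.
So the same proof shows that, for $\ell=2$, the representations
$\Hc^{2n-1}(Y,\sK_{\xi})$ with $\xi \neq 1$ are irreducible.
The assumption $n \geq 2$, also made in \cite{ITMod}, cannot be dropped:
for $n=1$, Proposition \ref{prop:basis} gives $W[(1,-)]=0$.
\end{rem}

\end{document}
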